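\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Em}{Em}
\DeclareMathOperator{\Fd}{Fd}
\DeclareMathOperator{\des}{des}
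\DeclareMathOperator{\res}{res}

\title{Large deviation principle for random permutations at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borga, Das, Mukherjee and Winkler proved a large deviation principle for the permuton of a $\mu$-random permutation. Under the same assumption on $\mu$, we strengthen it to a large deviation principle for an \emph{empirical field}, which also records how consecutive entries depend on each other. The rate function is theirs plus an explicit entropy that does not involve $\mu$.

When the conditional laws of $\mu$ have no atoms, we prove a joint large deviation principle for the permuton, the consecutive patterns, and the patterns at countably many intermediate scales. The rate function is a sum with one explicit term per scale. This solves a problem posed by the same authors. When $\mu$ has a density, both results hold jointly for the permutation and its inverse. Two examples show that the extra assumptions cannot be dropped. Applications include vincular patterns, Chatterjee's rank correlation and Gibbs permutation models.
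\end{abstract}

\subjclass[2020]{05A05, 60C05, 60F10}
\keywords{Random permutations, permutons, local convergence, large deviations}

\maketitle

\section{Introduction}

A permuton describes a large permutation as seen from far away. At this scale, a large deviation principle (LDP) was obtained for uniform permutations in \cite{Tra,Muk,KKRW}, and for $\mu$-random permutations by Borga, Das, Mukherjee and Winkler \cite{BDMW}. The permuton, however, carries no information on statistics as basic as the number of descents. For this reason \cite[Section 1.6]{BDMW} asks for an LDP in the local topology of \cite{Bor} and in the semi-local topologies of \cite{Bev}. We prove such results here, jointly with the permuton. We first recall the model, which goes back to \cite{HKMRS}.

\begin{definition}
Let $\cM$ be the set of probability measures on $[0,1]^2$ whose marginals have no atoms. Given $\mu\in\cM$, sample $n$ independent points with law $\mu$ and list them as $(X_{(i)},Y_{(i)})_{i\le n}$, with $X_{(1)}<\dots<X_{(n)}$. The \emph{$\mu$-random permutation} $\pi_{n,\mu}\in S_n$ sends $i$ to the rank of $Y_{(i)}$.
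\end{definition}

Throughout, $\cP(E)$ is the space of probability measures on $E$ with the weak topology, $\cP:=\cP([0,1]^2)$, $\lambda$ is Lebesgue measure on $[0,1]^2$, and $D(\cdot|\cdot)$ is relative entropy. We write $\rho(g)$ for $\int g\,d\rho$. All LDPs have speed $n$ unless stated otherwise. For $\nu\in\cP$ we denote the marginals by $\nu^1,\nu^2$, the disintegration by $\nu^1(dx)\nu_x(dy)$, and the image under $(x,y)\mapsto(y,x)$ by $\nu^\top$.

\subsection{Permutons and their large deviations}

Let $\tM\subset\cM$ be the set of \emph{permutons}, i.e.\ of measures with uniform marginals. For $\nu\in\cP$ with marginal distribution functions $F_1,F_2$, let $\cO(\nu)$ be the image of $\nu$ under $(F_1,F_2)$. The map $\cO$ sends $\cM$ onto $\tM$. For $\pi\in S_n$ set $\Em(\pi):=\frac1n\sum_i\delta_{(i/n,\pi(i)/n)}$. The result that we improve is the following.

\begin{theorem}[{\cite[Theorem 1.6]{BDMW}}]\label{thm:old}
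For every $\mu\in\cM$, the sequence $\Em(\pi_{n,\mu})$ satisfies an LDP on $\cP$ with good rate function
\[
I_\mu(\gamma):=\inf\{D(\nu|\mu):\nu\in\cM,\ \cO(\nu)=\gamma\},\qquad \inf\varnothing:=\infty .
\]
\end{theorem}

Later work at the permuton scale includes LDPs for pattern-avoiding permutations \cite{BDFKM} and links with entropic optimal transport \cite{DLP}; see \cite{BFW} for a recent survey. Below that scale, the LDPs we know of concern particular statistics of uniform permutations: descents \cite{BMS,BBR}, the major index \cite{BBFR2}, and the pair formed by descents and inverse descents \cite{BBFR1}. The last paper is the closest to ours. It shows that the rate function of the pair is the sum of the two marginal ones. Guionnet and Kammoun \cite{GK} transfer such results to conjugacy invariant permutations with few cycles, and remark that for many statistics an LDP is missing even in the uniform case. On the deterministic side, Borga and Penaguiao \cite{BP} showed that the permuton limit and the local limit can be prescribed independently, and Bevan \cite{Bev} extended this to countably many scales. Theorem \ref{thm:scales} below computes the exponential cost of such a prescription.

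Some of our statements use one of the following assumptions.

\begin{definition}
A measure $\mu\in\cM$ is \emph{diffuse} if $\mu_x$ has no atoms for $\mu^1$-almost every $x$. It is \emph{regular} if $\mu\ll\mu^1\otimes\mu^2$.
\end{definition}

Every measure with a Lebesgue density is regular, and every regular measure is diffuse. No continuity or boundedness of the density is needed anywhere.

\subsection{Large deviation principle for the empirical field}

Let $\Omega:=[0,1]\times[0,1]^{\N}$, with points written $(x;y_1,y_2,\dots)$. The \emph{empirical field} of $\pi\in S_n$ is
\[
\Fd(\pi):=\frac1n\sum_{i=1}^n\delta_{\left(\frac in;\frac{\pi(i)}n,\frac{\pi(i+1)}n,\frac{\pi(i+2)}n,\dots\right)}\in\cP(\Omega),
\]
where indices are taken modulo $n$. For $Q\in\cP(\Omega)$, let $Q^{[k]}$ be the law of $(x;y_1,\dots,y_k)$. In particular $\Fd(\pi)^{[1]}=\Em(\pi)$. We call $Q$ \emph{stationary} if it is invariant under $(x;y_1,y_2,\dots)\mapsto(x;y_2,y_3,\dots)$.

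\begin{definition}
For $\nu\in\cP$ put $\nu^{\langle k\rangle}:=\nu^1(dx)\,\nu_x(dy_1)\cdots\nu_x(dy_k)$. If $Q$ is stationary and $\nu=Q^{[1]}$, set
\[
\cE(Q):=\sup_{k\ge1}\frac1k\,D\big(Q^{[k]}\,\big|\,\nu^{\langle k\rangle}\big).
\]
If $Q$ is not stationary, set $\cE(Q):=\infty$.
\end{definition}

Thus $\cE(Q)=0$ exactly when the $y_j$ are i.i.d.\ given $x$. Our first main result is the following.

\begin{theorem}\label{thm:field}
Let $\mu\in\cM$.
\begin{enumerate}[(i)]
\item The sequence $\Fd(\pi_{n,\mu})$ satisfies an LDP on $\cP(\Omega)$ with good rate function
\[
Q\mapsto I_\mu(Q^{[1]})+\cE(Q).
\]
\item If $\mu$ is regular, then $\big(\Fd(\pi_{n,\mu}),\Fd(\pi_{n,\mu}^{-1})\big)$ satisfies an LDP with good rate function
\[
(Q,Q')\mapsto\begin{cases}I_\mu(Q^{[1]})+\cE(Q)+\cE(Q')&\text{if }Q'^{[1]}=(Q^{[1]})^\top,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

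\begin{remark}
Part $(i)$ has the same hypothesis as Theorem \ref{thm:old} and implies it. Indeed, $Q\mapsto Q^{[1]}$ is continuous, and every $\gamma$ equals $Q^{[1]}$ for some $Q$ with $\cE(Q)=0$.
\end{remark}

\subsection{Large deviation principle for patterns at all scales}

A \emph{scale} is a sequence of positive integers $f=f(n)$ such that either $f\equiv1$ or $1\ll f\ll n$. In the second case we call $f$ \emph{intermediate}. A finite or countable set of scales is \emph{separated} if any two distinct members satisfy $f\ll f'$ or $f'\ll f$.

We identify a permutation $\sigma\in S_w$ with the permuton that spreads mass $1/w$ uniformly on each square $[\frac{i-1}w,\frac iw]\times[\frac{\sigma(i)-1}w,\frac{\sigma(i)}w]$. For $\pi\in S_n$, the \emph{window} $\pi[i,w]\in S_w$ is the pattern formed by $\pi(i),\dots,\pi(i+w-1)$.

\begin{definition}
Let $f$ be a scale and $T\in\N$. Put $E_T:=S_T$ if $f\equiv1$, and $E_T:=\tM$ otherwise. Set
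\[
W_T^f(\pi):=\frac1{n-Tf+1}\sum_{i=1}^{n-Tf+1}\delta_{\pi[i,Tf]}\in\cP(E_T),\qquad W^f(\pi):=\big(W^f_T(\pi)\big)_{T\ge1}.
\]
For the finitely many $n$ with $Tf>n$ the value of $W^f_T$ is arbitrary. We give $\prod_T\cP(E_T)$ the product topology.
\end{definition}

The sequence $W^1(\pi)$ lists the proportions of all consecutive patterns, so its topology is the local topology of \cite{Bor}. For intermediate $f$, each pattern density at scale $f$ in the sense of \cite{Bev} is a continuous function of $W_2^f(\pi)$, up to $o(1)$. To see this, sample points from a window, keep the samples of horizontal spread $s\le\frac12$, and weight them proportionally to $1/(1-s)$.

For $\ell\le T$ and $0\le s\le T-\ell$ we define a restriction map $\res_{s,\ell}:E_T\to E_\ell$. If $f\equiv1$, then $s$ is an integer and $\res_{s,\ell}(\sigma):=\sigma[s+1,\ell]$. Otherwise $s$ is real, and $\res_{s,\ell}(\Gamma)$ is obtained by conditioning $\Gamma$ on $\{s\le Tx\le s+\ell\}$ and applying $\cO$. We call $W=(W_T)_{T\ge1}$ \emph{consistent} if $\res_{s,\ell}$ pushes $W_T$ forward to $W_\ell$ for all such $\ell,s,T$. For consistent $W$ set
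\begin{equation}\label{eq:J}
J^f(W):=\sup_{T\ge1}J_T(W_T),\qquad
J_T(W_T):=\begin{cases}\frac1T\,D\big(W_T\,\big|\,\mathrm{Unif}(S_T)\big)&\text{if }f\equiv1,\\[3pt]
\int D(\Gamma|\lambda)\,W_T(d\Gamma)&\text{otherwise.}\end{cases}
\end{equation}
For all other $W$ set $J^f(W):=\infty$. Our second main result is the following.

\begin{theorem}\label{thm:scales}
Let $\cF,\cF'$ be separated sets of scales, let $\mu\in\cM$, and write $\pi=\pi_{n,\mu}$.
\begin{enumerate}[(i)]
\item If $\mu$ is diffuse, then $\big(\Em(\pi),(W^f(\pi))_{f\in\cF}\big)$ satisfies an LDP in the product topology, with good rate function
\[
I_\mu(\gamma)+\sum_{f\in\cF}J^f(W^f).
\]
\item If $\mu$ is regular, then $\big(\Em(\pi),(W^f(\pi))_{f\in\cF},(W^f(\pi^{-1}))_{f\in\cF'}\big)$ satisfies an LDP with good rate function
\[
I_\mu(\gamma)+\sum_{f\in\cF}J^f(W^f)+\sum_{f\in\cF'}J^f(W'^f).
\]
\end{enumerate}
\end{theorem}

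So the cost of an atypical behavior below the global scale depends neither on $\mu$ nor on what happens at the other scales.

\begin{remark}
The block arguments for Propositions \ref{prop:raw} and \ref{prop:one} follow the classical treatment of process-level large deviations \cite{DV,DZ}. Related results for independent, non-identically distributed fields are in \cite{Com,Sep}, and rate functions of the form $\int D\,dW$ occur in the multilevel LDPs of \cite{DG}. Lusin's theorem is used to compare neighboring conditional laws in \cite{Cha}, and a total variation coupling of two samples is used in \cite[Section 3]{BDMW}. The additivity in Theorem \ref{thm:scales} comes from a shuffling argument (Propositions \ref{prop:many} and \ref{prop:dec}).
\end{remark}

\subsection{Applications to permutation statistics and Gibbs random permutations}

Chatterjee's rank correlation \cite{Cha} of the sample is $\xi(\pi_{n,\mu})$, where
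\[
\xi(\pi):=1-\frac3{n^2-1}\sum_{i<n}|\pi(i+1)-\pi(i)|.
\]
For its moderate deviations under independence, see \cite{LSX}.

A \emph{vincular pattern} is a permutation $\sigma\in S_k$ cut into consecutive groups of sizes $k_1,\dots,k_r$. Its density in $\pi$ is $n^{-r}$ times the number of occurrences of $\sigma$ in which each group occupies adjacent positions. Let $v(Q)$ be the probability, under $Q^{[k_1]}\otimes\dots\otimes Q^{[k_r]}$, that the $r$ abscissas are strictly increasing and the $k$ ordinates form the pattern $\sigma$. Finally, $\des(\pi)$ is the number of descents of $\pi$.

\begin{corollary}\label{cor:stat}
Let $\mu\in\cM$ and $\pi=\pi_{n,\mu}$.
\begin{enumerate}[(i)]
\item The sequence $\xi(\pi)$ satisfies an LDP with good rate function
\[
t\mapsto\inf\big\{I_\mu(Q^{[1]})+\cE(Q):1-3Q(|y_1-y_2|)=t\big\}.
\]
\item If $\mu$ is diffuse, the density of a vincular pattern satisfies an LDP with good rate function $t\mapsto\inf\{I_\mu(Q^{[1]})+\cE(Q):v(Q)=t\}$. The same holds jointly for finitely many patterns.
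\item If $\mu$ is regular, then $\big(\Em(\pi),\frac1n\des(\pi),\frac1n\des(\pi^{-1})\big)$ satisfies an LDP with good rate function
\[
I_\mu(\gamma)+j(u)+j(u'),\qquad j(u):=\sup_{t\in\R}\Big\{tu-\log\frac{e^t-1}t\Big\}.
\]
\end{enumerate}
\end{corollary}

For $\mu=\lambda$, forgetting the permuton in part $(iii)$ gives back the LDP of \cite{BBFR1}.

For $\sigma\in S_k$, let $t_\sigma(\nu)$ be the probability that $k$ independent points with law $\nu$ form the pattern $\sigma$, and put $t_\sigma(\pi):=t_\sigma(\Em(\pi))$. The \emph{Gibbs random permutation} $\pi_{n,\sigma,\mu,\theta}$ of \cite{BDMW} equals $\pi$ with probability proportional to $e^{n\theta t_\sigma(\pi)}\P(\pi_{n,\mu}=\pi)$. The Mallows model is the case $\sigma=21$, $\mu=\lambda$. Set $F(\sigma,\mu,\theta):=\sup_\gamma\{\theta t_\sigma(\gamma)-I_\mu(\gamma)\}$.

\begin{corollary}\label{cor:gibbs}
Theorems \ref{thm:field} and \ref{thm:scales} hold for $\pi_{n,\sigma,\mu,\theta}$, with $I_\mu$ replaced by $I_\mu-\theta t_\sigma+F(\sigma,\mu,\theta)$. Moreover, if $\mu$ is regular, $\pi=\pi_{n,\mu}$ and $\beta,\beta'\ne0$, then
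\[
\lim_{n\to\infty}\frac1n\log\E\, e^{n\theta t_\sigma(\pi)+\beta\des(\pi)+\beta'\des(\pi^{-1})}=F(\sigma,\mu,\theta)+\log\frac{e^\beta-1}\beta+\log\frac{e^{\beta'}-1}{\beta'}.
\]
\end{corollary}

\subsection{The role of the assumptions: two concrete examples}

The assumptions in Theorem \ref{thm:field} $(ii)$ and Theorem \ref{thm:scales} cannot be removed.

\begin{proposition}\label{prop:counter}
\leavevmode
\begin{enumerate}[(i)]
\item There is a permuton $\mu$ for which $\frac1n\des(\pi_{n,\mu})$ does not satisfy an LDP.
\item There is a permuton $\mu$, with $\mu$ and $\mu^\top$ both diffuse, for which the conclusions of Theorem \ref{thm:field} $(ii)$ and Theorem \ref{thm:scales} $(ii)$ both fail.
\end{enumerate}
\end{proposition}

\subsection{Open problems}

We mention two questions that our results leave open.
\begin{itemize}
\item We do not claim that diffuseness is necessary for a local LDP. It would be interesting to describe the non-diffuse measures for which $W^1(\pi_{n,\mu})$ satisfies one.
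\item Theorem \ref{thm:field} $(ii)$ follows either consecutive positions or consecutive values. One could ask for an LDP for the neighborhoods explored by mixing the two kinds of steps.
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.} Theorem \ref{thm:field} is proved in Section \ref{sec:field} and Theorem \ref{thm:scales} in Section \ref{sec:scales}. Section \ref{sec:app} treats the applications and the examples. The general large deviation facts that we use are stated in Appendix \ref{app}.

\section{Proof of the large deviation principle for the empirical field}\label{sec:field}

If $F$ is the distribution function of an atomless law $m$ on $[0,1]$ and $F^{-1}$ is its quantile function, then
\begin{equation}\label{eq:iso}
F\circ F^{-1}=\mathrm{id}\ \text{ on }[0,1],\qquad F^{-1}\circ F=\mathrm{id}\ \ m\text{-almost everywhere}.
\end{equation}
Hence replacing $\mu$ by $\cO(\mu)$ preserves diffuseness and regularity. It also preserves the law of $\pi_{n,\mu}$, and therefore $I_\mu$, by uniqueness of the rate function. So we may assume that $\mu$ is a permuton. It is then regular if and only if it has a density.

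We extend $\cO$ to $\cP(\Omega)$ by letting $\cO(Q)$ be the image of $Q$ under
\[
(x;y_1,y_2,\dots)\mapsto(F_1(x);F_2(y_1),F_2(y_2),\dots),
\]
where $F_1,F_2$ are the marginal distribution functions of $Q^{[1]}$. Distribution functions that converge weakly to a continuous one converge uniformly. Therefore $\cO$ is continuous at every $\nu\in\cM$, and at every $Q$ with $Q^{[1]}\in\cM$. Almost surely $\Fd(\pi_{n,\mu})=\cO(R_n)$, where
\[
R_n:=\frac1n\sum_{i=1}^n\delta_{(X_{(i)};Y_{(i)},Y_{(i+1)},\dots)} .
\]
We first prove an LDP for $R_n$.

\subsection{The field of the sample}

Fix $k\ge1$. For $\rho\in\cP([0,1]^{1+k})$ with first marginal $\rho^1$ and conditional laws $\rho_x$, put
\begin{equation}\label{eq:Hk}
H_k(\rho):=D(\rho^1|\mu^1)+\frac1k\int D(\rho_x|\mu_x^{\otimes k})\,\rho^1(dx)=\Big(1-\frac1k\Big)D(\rho^1|\mu^1)+\frac1kD(\rho|\mu^{\langle k\rangle}).
\end{equation}
The second expression shows that $H_k$ is convex and lower semicontinuous. For continuous $g$ on $[0,1]^{1+k}$, put
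\[
\phi_g(x):=\frac1k\log\int e^{kg(x;\cdot)}\,d\mu_x^{\otimes k},\qquad\Lambda_k(g):=\log\int e^{\phi_g}\,d\mu^1 .
\]
Applying the Gibbs variational principle first to $\rho_x$ and then to $\rho^1$ gives $\Lambda_k(g)=\sup_\rho\{\rho(g)-H_k(\rho)\}$. By convex duality,
\begin{equation}\label{eq:dual}
H_k(\rho)=\sup_g\{\rho(g)-\Lambda_k(g)\}.
\end{equation}

For $1\le r\le k$, let $\mathcal I_r:=\{1\le i\le n-k+1:i\equiv r\bmod k\}$. The \emph{blocks} $\{i,\dots,i+k-1\}$ with $i\in\mathcal I_r$ are disjoint. Define
\[
B_n^{k,r}:=\frac1{|\mathcal I_r|}\sum_{i\in\mathcal I_r}\delta_{(X_{(i)};Y_{(i)},\dots,Y_{(i+k-1)})}.
\]

\begin{lemma}\label{lem:block}
For every continuous $g$ we have $\frac1n\log\E e^{nB_n^{k,r}(g)}\to\Lambda_k(g)$. The sequence $B_n^{k,r}$ satisfies an LDP with good rate function $H_k$.
\end{lemma}

\begin{proof}
The function
\[
\Psi(x;m_1,\dots,m_k):=\frac1k\log\int e^{kg(x;\cdot)}\,d(m_1\otimes\dots\otimes m_k)
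\]
is continuous on $[0,1]\times\cP([0,1])^k$ and bounded by $\|g\|_\infty$. Given the abscissas, the $Y_{(i)}$ are independent with laws $\mu_{X_{(i)}}$. Hence
\begin{equation}\label{eq:cond}
\log\E\big[e^{nB_n^{k,r}(g)}\,\big|\,X_{(1)},\dots,X_{(n)}\big]=\sum_{i\in\mathcal I_r}k\,\Psi\big(X_{(i)};\mu_{X_{(i)}},\dots,\mu_{X_{(i+k-1)}}\big)+O(1).
\end{equation}

Fix $\eps>0$. By Lusin's theorem there is a compact set $K$ with $\mu^1(K^c)\le\eps$ on which $x\mapsto\mu_x$ is continuous. By uniform continuity there is $\kappa>0$ such that, whenever $x_1,\dots,x_k\in K$ have diameter at most $\kappa$,
\[
|\Psi(x_1;\mu_{x_1},\dots,\mu_{x_k})-\phi_g(x_j)|\le\eps\quad\text{for all }j\le k.
\]
At most $1/\kappa$ blocks have abscissas of diameter larger than $\kappa$. So \eqref{eq:cond} differs from $\sum_{i\le n}\phi_g(X_{(i)})$ by at most
\[
\eps n+2k\|g\|_\infty\,\#\{i:X_{(i)}\notin K\}+O(1).
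\]
Both this bound and the sum are symmetric in the abscissas, which are i.i.d.\ before sorting. Therefore all limit points of $\frac1n\log\E e^{nB_n^{k,r}(g)}$ lie between the two numbers
\[
\pm\eps+\log\int\exp\big(\phi_g\pm2k\|g\|_\infty\mathbf 1_{K^c}\big)\,d\mu^1 .
\]
Letting $\eps\to0$ proves the first claim. Since $t\mapsto\Lambda_k(g+tg')$ is differentiable for all continuous $g,g'$, the second claim follows from Lemma \ref{lem:ldp} $(v)$ and \eqref{eq:dual}.
\end{proof}

\begin{proposition}\label{prop:raw}
The sequence $R_n$ satisfies an LDP with good rate function
\[
H(Q):=D(Q^{[1]}|\mu)+\cE(Q).
\]
\end{proposition}

\begin{proof}
Let $Q$ be stationary and $\nu=Q^{[1]}$. Given $x$, every $y_j$ has law $\nu_x$, so
\[
D(Q^{[k]}_x|\mu_x^{\otimes k})=D(Q^{[k]}_x|\nu_x^{\otimes k})+kD(\nu_x|\mu_x).
\]
With \eqref{eq:Hk}, this gives $H_k(Q^{[k]})=D(\nu|\mu)+\frac1kD(Q^{[k]}|\nu^{\langle k\rangle})$. Thus $H(Q)=\sup_kH_k(Q^{[k]})$ for stationary $Q$. We now check the local bounds \eqref{eq:local}.

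\emph{Upper bound.} Since $\sum_i|X_{(i+1)}-X_{(i)}|\le2$, the distance between $R_n$ and its shift tends to zero, uniformly in the sample. So a non-stationary $Q$ has a neighborhood that $R_n$ avoids for large $n$.

Let $Q$ be stationary and let $g$ be continuous on $[0,1]^{1+k}$. We have
\[
nR_n^{[k]}(g)=\frac1k\sum_{r=1}^knB_n^{k,r}(g)+O(1).
\]
By convexity of the exponential and Lemma \ref{lem:block}, $\limsup\frac1n\log\E e^{nR_n^{[k]}(g)}\le\Lambda_k(g)$. Markov's inequality gives the local upper bound with rate $Q^{[k]}(g)-\Lambda_k(g)$. By \eqref{eq:dual}, the supremum over $g$ and $k$ is $H(Q)$.

\emph{Lower bound.} Let $Q$ be stationary. Any neighborhood of $Q$ contains one of the form
\[
\mathcal U=\{Q':|Q'(g)-Q(g)|<\eps\text{ for all }g\in\mathcal G\},
\]
where $\mathcal G$ is a finite set of continuous functions of $(x;y_1,\dots,y_\ell)$ bounded by $1$. Take $k\ge\max(\ell,4\ell/\eps)$ and set
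\[
\bar g(x;y_1,\dots,y_k):=\frac1{k-\ell+1}\sum_{j=1}^{k-\ell+1}g(x;y_j,\dots,y_{j+\ell-1}).
\]
By stationarity, $Q^{[k]}(\bar g)=Q(g)$. The diameters of the abscissas in the blocks sum to at most $1$. So, up to a uniform $o(1)$, the quantity $B_n^{k,1}(\bar g)$ is the average of $g(X_{(i)};Y_{(i)},\dots,Y_{(i+\ell-1)})$ over a set of at least $n(1-\ell/k)-O(1)$ indices $i$. Hence
\[
|R_n(g)-B_n^{k,1}(\bar g)|\le2\ell/k+o(1).
\]
For large $n$, it follows that $R_n\in\mathcal U$ as soon as $|B_n^{k,1}(\bar g)-Q^{[k]}(\bar g)|<\eps/4$ for all $g\in\mathcal G$. Lemma \ref{lem:block} then gives
\[
\liminf_{n\to\infty}\frac1n\log\P(R_n\in\mathcal U)\ge-H_k(Q^{[k]})\ge-H(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field} $(i)$]
If $H(Q)<\infty$, then $Q^{[1]}\ll\mu$, so $Q^{[1]}\in\cM$ and $\cO$ is continuous at $Q$. By Lemma \ref{lem:ldp} $(iii)$, $\Fd(\pi_{n,\mu})=\cO(R_n)$ satisfies an LDP with good rate function $\widetilde Q\mapsto\inf\{H(Q):\cO(Q)=\widetilde Q\}$. We compute this infimum.

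Let $Q$ be stationary with $\nu=Q^{[1]}\in\cM$. Then $\cO(Q)$ is stationary and $\cO(Q)^{[1]}=\cO(\nu)$. By \eqref{eq:iso}, the map $(F_1;F_2,\dots,F_2)$ is injective on a set carrying both $Q^{[k]}$ and $\nu^{\langle k\rangle}$. It sends these measures to $\cO(Q)^{[k]}$ and $\cO(\nu)^{\langle k\rangle}$. Therefore $\cE(\cO(Q))=\cE(Q)$.

Conversely, let $\widetilde Q$ be stationary and let $\nu\in\cM$ satisfy $\cO(\nu)=\widetilde Q^{[1]}$. Push $\widetilde Q$ forward by the quantile functions of $\nu^1$ and $\nu^2$. By \eqref{eq:iso}, this gives a stationary $Q$ with $Q^{[1]}=\nu$ and $\cO(Q)=\widetilde Q$. So the infimum equals $I_\mu(\widetilde Q^{[1]})+\cE(\widetilde Q)$.
\end{proof}

\subsection{Adding the inverse}\label{sec:inv}

Let $\mu$ be a permuton with a density, and let $M$ be a power of $2$. Divide the square into $M^2$ equal cells. Let $\mu^{(M)}$ be the measure that is uniform in each cell and has the same cell masses as $\mu$. It is a permuton with density at most $M$. By martingale convergence, its total variation distance $\eps_M$ to $\mu$ tends to $0$.

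Couple the samples from $\mu$ and $\mu^{(M)}$ point by point, so that corresponding points lie in the same cell and differ with probability $\eps_M$. For every $\delta>0$,
\begin{equation}\label{eq:couple}
\P(\text{the two samples differ in more than }\delta n\text{ points})\le2^n\eps_M^{\delta n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:field} $(ii)$]
Let $R_n'$ be the field of the sample reflected in the diagonal, so that $\cO(R_n')=\Fd(\pi_{n,\mu}^{-1})$. By Proposition \ref{prop:raw}, it satisfies an LDP with rate function $H'(Q')=D(Q'^{[1]}|\mu^\top)+\cE(Q')$. We claim that $(R_n,R_n')$ satisfies an LDP with rate function
\begin{equation}\label{eq:pair}
D(\nu|\mu)+\cE(Q)+\cE(Q')\quad\text{if }Q^{[1]}=(Q'^{[1]})^\top=\nu,
\end{equation}
and $\infty$ otherwise. The theorem then follows by applying $\cO$ to both fields, exactly as in part $(i)$.

The local bounds \eqref{eq:local} are immediate if $Q^{[1]}\ne(Q'^{[1]})^\top$, or if one of $h:=H(Q)$ and $h':=H'(Q')$ is infinite. In the remaining case put $h_0:=D(\nu|\mu)$, so that \eqref{eq:pair} equals $h+h'-h_0$.

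\emph{Conditional independence.} Let $d$ be the Wasserstein distance on $\cP(\Omega)$ for the metric $|x-x'|+\sum_j2^{-j}|y_j-y_j'|$. Deleting or inserting a sample point moves the atom of its $j$-th predecessor by at most $2^{-j}$. So replacing one point changes $R_n$ by at most $4/n$.

Let $\widehat R_n,\widehat R'_n$ be the two fields of the $\mu^{(M)}$-sample, with all coordinates rounded to the grid after sorting. Rounding changes the fields by at most $2/M$, and the bound $4/n$ also holds for the rounded fields. Let $N$ be the matrix of cell counts, which is the same for both samples.

Given $N$, the abscissas and the ordinates of the $\mu^{(M)}$-sample are independent. The field $\widehat R_n$ depends only on the cells and the abscissas, and $\widehat R_n'$ only on the cells and the ordinates. So these two fields are independent given $N$. Put
\[
q(\mathbf n):=\P(N=\mathbf n),\qquad p_\delta(\mathbf n):=\P\big(d(\widehat R_n,Q)<\delta\,\big|\,N=\mathbf n\big),\qquad A_\delta:=\{d(R_n,Q)<\delta\},
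\]
and define $p'_\delta$ and $A'_\delta$ in the same way from $\widehat R'_n$, $R'_n$ and $Q'$.

\emph{Choice of parameters.} Fix $\eps\in(0,\frac1{10})$ and $L:=h+h'+1$. All estimates below hold for large $n$. We choose the following, in this order.
\begin{enumerate}[(a)]
\item An arbitrarily small $\delta$ such that $\P(A_{3\delta})\le e^{-n(h-\eps)}$ and $\P(A'_{3\delta})\le e^{-n(h'-\eps)}$.
\item An $M$ so large that $d(R_n,\widehat R_n)\le\delta$ and $d(R'_n,\widehat R'_n)\le\delta$ outside an event of probability $e^{-Ln}$. This is possible by \eqref{eq:couple}. We also require $h_0-\eps\le D([\nu]\,|\,[\mu])\le h_0$, where $[\cdot]$ denotes the matrix of cell masses.
\item An $\eta\le\delta/4$ such that
\[
e^{-n(h_0+2\eps)}\le q(\mathbf n)\le e^{-n(h_0-2\eps)}\quad\text{on }\cN:=\big\{\mathbf n:q(\mathbf n)>0,\ \|\tfrac{\mathbf n}n-[\nu]\|_1<\eta\big\}.
\]
This is possible because $\log q(\mathbf n)=-nD(\frac{\mathbf n}n\,|\,[\mu])+O(\log n)$. Note that $|\cN|\le(n+1)^{M^2}$.
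\item A $\delta'\le\delta$ such that each of $A_{\delta'}$ and $A'_{\delta'}$ implies $N\in\cN$. This is possible because $\nu$ gives no mass to the grid lines.
\end{enumerate}

\emph{Upper bound.} By (a) and (b), $q(\mathbf n)p_{2\delta}(\mathbf n)\le2e^{-n(h-\eps)}$, and similarly for $p'_{2\delta}$. Hence
\[
\P(A_{\delta'}\cap A'_{\delta'})\le e^{-Ln}+\sum_{\mathbf n\in\cN}q(\mathbf n)p_{2\delta}(\mathbf n)p'_{2\delta}(\mathbf n)\le e^{-Ln}+4|\cN|\,e^{-n(h+h'-h_0-4\eps)}.
\]

\emph{Lower bound.} Proposition \ref{prop:raw} gives
\[
e^{-n(h+\eps)}\le\P(A_{\delta'})\le e^{-Ln}+\sum_{\mathbf n\in\cN}q(\mathbf n)p_{2\delta}(\mathbf n).
\]
So some $\mathbf n\in\cN$ has $q(\mathbf n)p_{2\delta}(\mathbf n)\ge e^{-n(h+2\eps)}$. The same argument and (c) give $\mathbf m\in\cN$ with $p'_{2\delta}(\mathbf m)\ge e^{-n(h'-h_0+4\eps)}$.

The samples conditioned on $N=\mathbf n$ and on $N=\mathbf m$ can be coupled so that they differ in at most $\eta n$ points. Since $4\eta\le\delta$, we get $p'_{3\delta}(\mathbf n)\ge p'_{2\delta}(\mathbf m)$. Therefore
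\[
\P(A_{4\delta}\cap A'_{4\delta})\ge q(\mathbf n)p_{2\delta}(\mathbf n)p'_{3\delta}(\mathbf n)-e^{-Ln}\ge e^{-n(h+h'-h_0+6\eps)}-e^{-Ln}.
\]
As $\delta$ and $\eps$ are arbitrarily small, this proves \eqref{eq:pair}.
\end{proof}

\section{Proof of the large deviation principle for patterns at all scales}\label{sec:scales}

We equip $\cP$ with the Wasserstein distance $d$ for the $\ell^1$ norm, and $\cP(E_T)$ with the induced Wasserstein distance, also denoted by $d$. On $\prod_T\cP(E_T)$ we use $\sum_T2^{-T}d$, so only finitely many $T$ matter at any given precision. We write $\alpha_n,\alpha_n'$ for uniform permutations of size $n$. The symbol $\approx$ denotes exponential equivalence, as defined in Appendix \ref{app}.

Given $b=b(n)$, cut $\{1,\dots,n\}$ into consecutive \emph{$b$-blocks} of length $b$, the last one possibly shorter. Let $S_{n,b}\subset S_n$ be the subgroup preserving each block. The \emph{block patterns} of a permutation are the patterns it induces on the blocks. Products of permutations are compositions.

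\subsection{Stability and shuffling}

\begin{lemma}\label{lem:det}
Fix a scale $f$ and $T\in\N$. For $\pi,\pi'\in S_n$ put $\mathsf d:=d(W_T^f(\pi),W_T^f(\pi'))$. There is a constant $C$ such that the following hold for large $n$, uniformly in $\pi$ and $\pi'$.
\begin{enumerate}[(i)]
\item If $\pi$ and $\pi'$ are induced by point sets that differ in $m$ points, then $\mathsf d\le Cm/n$.
\item If $\pi$ and $\pi'$ order at most $\eps nf$ pairs $i<j<i+Tf$ differently, then $\mathsf d\le C\eps$.
\item If $f\ll b$ and $\pi,\pi'$ have the same block patterns, then $\mathsf d=o(1)$.
\item If $b\ll f$ and $\pi'=\pi\tau$ with $\tau\in S_{n,b}$, then $\mathsf d=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=Tf$. Suppose that the entries of two permutations of size $w$ are matched, and that position and value change by $s$ in total for an average entry. Translating the squares shows that the two permutons are at distance at most $s/w$.

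$(i)$ It suffices to treat $m=1$. Compare $\pi$, and then $\pi'$, with their common pattern of size $n-1$, pairing windows that start at the same point. Only $O(1)$ windows are unpaired. At most $w$ pairs differ, and these share $w-1$ points, so they are at distance $O(1/w)$. The total cost is $O(1)$, spread over $n-o(n)$ windows.

$(ii)$ If $\sigma,\sigma'\in S_w$ order $k$ pairs differently, then $\sum_i|\sigma(i)-\sigma'(i)|\le2k$, so $d(\sigma,\sigma')\le2k/w^2$. Each pair lies in at most $w$ windows. Summing over the windows gives at most $2\eps n$.

$(iii)$ All but $w\lceil n/b\rceil=o(n)$ windows lie inside a block.

$(iv)$ The windows $\pi[i,w]$ and $\pi'[i,w]$ share all but $2b$ entries. The position and the rank of a shared entry change by $O(b)$. So the two windows are at distance $O(b/w)$.
\end{proof}

\begin{lemma}\label{lem:shuffle}
Let $\pi$ be a random permutation and $Z$ a random variable. Let $\tau$ be uniform on $S_{n,b}$ and independent of $(\pi,Z)$. Using $\pi$, $\tau$ and fresh randomness, one can construct a uniform permutation that is independent of $(\pi,Z)$ and has the same block patterns as $\pi\tau$.
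\end{lemma}

\begin{proof}
Given $(\pi,Z)$, the block patterns of $\pi\tau$ are independent and uniform. Choose an independent uniform coset in $S_n/S_{n,b}$, and take its unique element with these block patterns.
\end{proof}

\begin{lemma}\label{lem:ties}
Fix a scale $f$, $T\in\N$ and $\eps,L>0$.
\begin{enumerate}[(i)]
\item Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. For all small enough $\eta>0$,
\[
\P\big(\#\{i<j<i+Tf:|U_i-U_j|<\eta\}>\eps nf\big)\le e^{-Ln}.
\]
\item If $b\ll n$, then for large $n$,
\[
\P\big(\#\{i<j<i+Tf:|\alpha_n(i)-\alpha_n(j)|<b\}>\eps nf\big)\le e^{-Ln}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The pairs with a given value of $j-i$ form disjoint paths, hence two matchings. So all pairs split into $2Tf$ matchings, some possibly empty. Within a matching, the events $\{|U_i-U_j|<\eta\}$ are independent and have probability at most $2\eta$. Let $Z$ be the count in the statement. By convexity, $\E e^{tZ/(2Tf)}\le(1+2\eta e^t)^n$ for $t>0$. Thus
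\[
\P(Z>\eps nf)\le\exp\big(-n(t\eps/(2T)-2\eta e^t)\big).
\]
Choose $t$ large and then $\eta$ small.

$(ii)$ Let $\alpha_n$ be the pattern of $U_1,\dots,U_n$, and take $\eta$ from $(i)$ with $\eps/2$ in place of $\eps$. For each $i$, consider the diameter of the set $\{U_j:|\alpha_n(i)-\alpha_n(j)|<b\}$. These diameters sum to at most $2b$, so at most $2b/\eta$ of them are at least $\eta$. Hence the count in $(ii)$ is at most $Z+2bTf/\eta=Z+o(nf)$.
\end{proof}

\subsection{Uniform permutations}

\begin{proposition}\label{prop:one}
For every scale $f$, the sequence $W^f(\alpha_n)$ satisfies an LDP with good rate function $J^f$.
\end{proposition}

\begin{proof}
We check the local bounds \eqref{eq:local} at a point $W$, and write $w=Tf$. The map $(s,\Gamma)\mapsto\res_{s,\ell}(\Gamma)$ is continuous, because permutons give no mass to vertical lines and $\cO$ is continuous on $\cM$. Moreover,
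\begin{equation}\label{eq:res}
\res_{j/f,\ell}(\sigma)=\sigma[j+1,\ell f]\qquad\text{for }\sigma\in S_w\text{ and integers }0\le j\le(T-\ell)f .
\end{equation}
For intermediate $f$ we use the following case of Theorem \ref{thm:old}, due to \cite{Tra,Muk,KKRW}: the permuton of $\alpha_w$ satisfies an LDP on $\tM$ with speed $w$ and good rate function $D(\cdot|\lambda)$.

\emph{Upper bound.} By \eqref{eq:res}, for any $\pi\in S_n$ the image of $W^f_T(\pi)$ under $\res_{\lfloor sf\rfloor/f,\ell}$ is within total variation distance $O(w/n)$ of $W^f_\ell(\pi)$. So every subsequential limit of $W^f(\pi_n)$, with $\pi_n\in S_n$, is consistent. It follows that an inconsistent $W$ has a neighborhood that $W^f(\alpha_n)$ avoids for large $n$.

Now fix $T$ and a continuous $g$ on $E_T$. The limit $\Lambda(g):=\lim_n\frac1w\log\E e^{wg(\alpha_w)}$ exists. For $f\equiv1$ the sequence is constant. Otherwise Varadhan's lemma gives $\Lambda(g)=\sup_\Gamma\{g(\Gamma)-D(\Gamma|\lambda)\}$.

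Split the windows $\alpha_n[i,w]$ into $w$ classes according to $i$ modulo $w$. Each class consists of $n/w+O(1)$ independent uniform permutations. By convexity of the exponential,
\[
\limsup_{n\to\infty}\frac1n\log\E e^{nW_T^f(\alpha_n)(g)}\le\Lambda(g).
\]
Markov's inequality gives the local upper bound with rate $\sup_g\{W_T(g)-\Lambda(g)\}$. For $f\equiv1$ this supremum is $J_T(W_T)$, by the variational formula for relative entropy. For intermediate $f$, take continuous functions $g_m$ increasing to the lower semicontinuous function $D(\cdot|\lambda)$. Then $\Lambda(g_m)\le0$, so the supremum is at least $J_T(W_T)$. Finally, optimize over $T$.

\emph{Lower bound.} Let $J^f(W)<\infty$. Consider a neighborhood of $W$ defined by finitely many conditions $|W'_\ell(g)-W_\ell(g)|<\eps$, where $g$ is continuous on $E_\ell$, $|g|\le1$ and $\ell\le\ell_0$. Take $T>\max(\ell_0,4\ell_0/\eps)$. Let $\bar g$ be the average of $g\circ\res_{s,\ell}$ over the admissible $s\in[0,T-\ell]$. It is continuous on $E_T$, and $W_T(\bar g)=W_\ell(g)$ by consistency.

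Let $B_n$ be the empirical measure of the patterns of $\alpha_n$ on the $\lfloor n/w\rfloor$ complete $w$-blocks. These patterns are independent and uniform. By \eqref{eq:res} and a Riemann sum, $B_n(\bar g)$ is, up to a uniform $o(1)$, the average of $g$ over the windows of length $\ell f$ lying inside such a block. Hence
\[
|W_\ell^f(\alpha_n)(g)-B_n(\bar g)|\le2\ell/T+o(1).
\]
It therefore suffices to prove
\begin{equation}\label{eq:lb}
\liminf_{n\to\infty}\frac1n\log\P\big(|B_n(\bar g)-W_T(\bar g)|<\eps/4\text{ for all our }g\big)\ge-J_T(W_T).
\end{equation}

For $f\equiv1$, this is Sanov's theorem. For intermediate $f$, fix $\kappa>0$. By the law of large numbers for a sample from $W_T$, there are permutons $\Gamma_1,\dots,\Gamma_m$ such that
\[
\Big|\frac1m\sum_j\bar g(\Gamma_j)-W_T(\bar g)\Big|<\frac\eps{16}\ \text{ for all our }g,\qquad\frac1m\sum_jD(\Gamma_j|\lambda)\le J_T(W_T)+\kappa .
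\]
Require the pattern of the $t$-th block to lie in a neighborhood of $\Gamma_j$ on which each $\bar g$ varies by less than $\eps/16$, where $j\equiv t\bmod m$. Since $n/w\to\infty$, this implies the event in \eqref{eq:lb} for large $n$. Since $w\to\infty$, each requirement has probability at least $e^{-w(D(\Gamma_j|\lambda)+\kappa)}$. The product of these probabilities is at least $e^{-n(J_T(W_T)+2\kappa+o(1))}$, which proves \eqref{eq:lb}.
\end{proof}

From now on we write $W^{\cF}(\pi):=(W^f(\pi))_{f\in\cF}$.

\begin{proposition}\label{prop:many}
If $\cF$ is a finite separated set of scales, then $W^{\cF}(\alpha_n)$ satisfies an LDP with good rate function $\sum_{f\in\cF}J^f(W^f)$.
\end{proposition}

\begin{proof}
Let $\cF=\{f_1\ll\dots\ll f_m\}$. We use induction on $m$, the case $m=1$ being Proposition \ref{prop:one}. Choose $b$ with $f_{m-1}\ll b\ll f_m$, and let $\tau$ be uniform on $S_{n,b}$ and independent of $\alpha_n$. Then $\alpha_n\tau$ is uniform. By Lemma \ref{lem:shuffle} it has the same block patterns as a uniform $\alpha_n'$ that is independent of $\alpha_n$. By Lemma \ref{lem:det} $(iii)$ and $(iv)$, the vector $W^{\cF}(\alpha_n\tau)$ is within $o(1)$ of
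\[
\big(W^{f_1}(\alpha'_n),\dots,W^{f_{m-1}}(\alpha'_n),W^{f_m}(\alpha_n)\big).
\]
The last entry is independent of the others, so Lemma \ref{lem:ldp} $(i)$ and $(ii)$ complete the induction.
\end{proof}

\subsection{Separating the permuton from the smaller scales}

Let $\Delta_n$ be the empirical measure of the sample that defines $\pi_{n,\mu}$.

\begin{proposition}\label{prop:dec}
Let $\mu$ be a permuton and let $\cF,\cF'$ be finite separated sets of scales. Take $\alpha_n$, $\alpha_n'$ and the sample to be independent.
\begin{enumerate}[(i)]
\item If $\mu$ is diffuse, then $\big(\Delta_n,W^{\cF}(\pi_{n,\mu})\big)\approx\big(\Delta_n,W^{\cF}(\alpha_n)\big)$.
\item If $\mu$ is regular, then
\[
\big(\Delta_n,W^{\cF}(\pi_{n,\mu}),W^{\cF'}(\pi_{n,\mu}^{-1})\big)\approx\big(\Delta_n,W^{\cF}(\alpha_n),W^{\cF'}(\alpha'_n)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $b\ll n$ with $f\ll b$ for all $f\in\cF\cup\cF'$. Let $\tau,\tau'$ be uniform on $S_{n,b}$, independent of each other and of everything else.

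\medskip
$(i)$ Let $G(x,\cdot)$ be the quantile function of $\mu_x$. The function $G$ is Borel. Since $\mu$ is diffuse, $G(x,\cdot)$ is strictly increasing for almost every $x$.

Let $X_{(1)}<\dots<X_{(n)}$ be uniform order statistics, let $U_1,\dots,U_n$ be independent uniform variables, independent of the $X_{(i)}$, and put $V_i:=U_{\tau(i)}$. Each of the sets $\{(X_{(i)},U_i)\}$ and $\{(X_{(i)},V_i)\}$ is a sample from $\lambda$. Their images under $(x,u)\mapsto(x,G(x,u))$ are samples from $\mu$. Let $\Delta^U,\Delta^V$ be the empirical measures of these images, and let $\pi^V$ be the permutation induced by the second one. If $\sigma$ is the pattern of $(U_i)$, then $\sigma\tau$ is the pattern of $(V_i)$.

Fix $\eps,L>0$ and a finite set of values of $T$. Take $\eta$ from Lemma \ref{lem:ties} $(i)$, valid for these $T$ and all $f\in\cF$. By Lusin's theorem there is a compact set $K\subset[0,1]^2$, with $\lambda(K^c)$ as small as we like, such that $G$ is continuous on $K$ and $G(x,\cdot)$ is strictly increasing whenever $(x,u)\in K$. We take $\lambda(K^c)$ so small that, with probability at least $1-e^{-Ln}$, each of the two $\lambda$-samples has at most $\eps n$ points outside $K$.

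By compactness, there is $\kappa\in(0,\eps)$ such that for all $(x,u),(x',u')\in K$ with $|x-x'|\le\kappa$,
\begin{align}
u'=u&\ \Longrightarrow\ |G(x',u')-G(x,u)|\le\eps,\label{eq:G1}\\
u'\ge u+\eta&\ \Longrightarrow\ G(x',u')>G(x,u).\label{eq:G2}
\end{align}
Indeed, a sequence of counterexamples with $\kappa\to0$ would have a limit point with $x=x'$. This would contradict continuity in the first case and strict monotonicity in the second.

The next two estimates hold outside an event of probability $O(e^{-Ln})$. First, match $(X_{(i)},V_i)$ with $(X_{(\tau(i))},U_{\tau(i)})$, which has the same second coordinate. At most $b/\kappa=o(n)$ indices lie in blocks whose abscissas have diameter larger than $\kappa$. By \eqref{eq:G1}, $d(\Delta^V,\Delta^U)\le7\eps$ for large $n$.

Second, by \eqref{eq:G2}, a pair $i<j<i+Tf$ is ordered in the same way by $\pi^V$ and $\sigma\tau$ unless one of the following occurs.
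\begin{itemize}
\item One of $(X_{(i)},V_i)$ and $(X_{(j)},V_j)$ lies outside $K$. There are at most $2T\eps nf$ such pairs.
\item $X_{(j)}-X_{(i)}>\kappa$. There are at most $Tf/\kappa$ possible $i$, hence $o(nf)$ such pairs.
\item $|V_i-V_j|<\eta$. There are at most $\eps nf$ such pairs.
\end{itemize}
By Lemma \ref{lem:det} $(ii)$, $d(W_T^f(\pi^V),W_T^f(\sigma\tau))=O(\eps)$, with a constant depending only on $T$.

By Lemma \ref{lem:shuffle}, $\sigma\tau$ has the block patterns of a uniform $\alpha_n$ that is independent of $\Delta^U$. With Lemma \ref{lem:det} $(iii)$, we conclude that $(\Delta^V,W^{\cF}(\pi^V))\approx(\Delta^U,W^{\cF}(\alpha_n))$, which is the claim.

\medskip
$(ii)$ Let $\delta,L>0$. By \eqref{eq:couple} and Lemma \ref{lem:det} $(i)$, for large $M$ we can replace $\mu$ by $\mu^{(M)}$ on both sides of the claim, at the price of an error $\delta$ outside an event of probability $e^{-Ln}$. So we may assume that $\mu=\mu^{(M)}$ for a fixed $M$. Let $\varrho\le M$ be its density, and write $\pi=\pi_{n,\mu}$.

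Let $X_{(i)}$ and $Y^{(i)}$ be the order statistics of the abscissas and of the ordinates. For $\sigma\in S_n$, let $\mathcal X(\sigma)$ be the point set $\{(X_{(i)},Y^{(\sigma(i))})\}_{i\le n}$. The sample is $\mathcal X(\pi)$. Given the order statistics, $\pi$ equals $\sigma$ with probability proportional to
\begin{equation}\label{eq:weight}
\prod_{i=1}^n\varrho\big(X_{(i)},Y^{(\sigma(i))}\big).
\end{equation}

Let $\tau_0$ agree with $\tau$ on the blocks whose abscissas lie in a single column of the grid, and let it be the identity on the other blocks. There are at most $M$ of the latter. Define $\tau_0'$ from $\tau'$ in the same way, using ordinates and rows. The weight \eqref{eq:weight} is invariant under $\sigma\mapsto\tau_0'\sigma\tau_0$. So $\mathcal X(\tau_0'\pi\tau_0)$ is again a sample from $\mu$.

Put $\pi^*:=\tau'\pi\tau$. The set $\mathcal X(\pi^*)$ differs from $\mathcal X(\tau_0'\pi\tau_0)$ in at most $2Mb=o(n)$ points. It is also obtained from $\mathcal X(\pi)$ by permuting coordinates within blocks, so its empirical measure is within $2b/n$ of $\Delta_n$. By Lemma \ref{lem:det} $(i)$,
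\begin{equation}\label{eq:star}
\big(\Delta_n,W^{\cF}(\pi),W^{\cF'}(\pi^{-1})\big)\approx\big(\Delta_n,W^{\cF}(\pi^*),W^{\cF'}((\pi^*)^{-1})\big).
\end{equation}

The permutations $\pi^*$ and $\pi\tau$ can order a pair $i,j$ differently only if $\pi^*(i)$ and $\pi^*(j)$ lie in the same block. Since $\varrho\le M$, we have $\P(\pi=\sigma)\le M^n/n!$ for every $\sigma$. The same bound holds for $\pi^*$, by conditioning on $\tau$ and $\tau'$. Since $L$ is arbitrary in Lemma \ref{lem:ties} $(ii)$, that estimate applies to $\pi^*$ and to $(\pi^*)^{-1}$. By Lemma \ref{lem:det} $(ii)$, the right-hand side of \eqref{eq:star} is exponentially equivalent to
\[
\big(\Delta_n,W^{\cF}(\pi\tau),W^{\cF'}(\pi^{-1}\tau'^{-1})\big).
\]

Given the sample, the second entry depends only on $\tau$ and the third only on $\tau'$. Apply Lemma \ref{lem:shuffle} to each of them. We obtain permutations $\alpha_n,\alpha_n'$ that are independent and uniform given the sample, with the block patterns of $\pi\tau$ and $\pi^{-1}\tau'^{-1}$ respectively. Lemma \ref{lem:det} $(iii)$ finishes the proof.
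\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
As in Section \ref{sec:field}, we may assume that $\mu$ is a permuton. Since each $J^f$ is nonnegative, Lemma \ref{lem:ldp} $(i)$ reduces the problem to finite $\cF$ and $\cF'$. By Sanov's theorem, $\Delta_n$ satisfies an LDP with rate function $D(\cdot|\mu)$. Propositions \ref{prop:many} and \ref{prop:dec}, together with Lemma \ref{lem:ldp} $(i)$ and $(ii)$, give both statements with $\Delta_n$ in place of $\Em(\pi_{n,\mu})$ and $D(\cdot|\mu)$ in place of $I_\mu$.

Finally, $\Em(\pi_{n,\mu})=\cO(\Delta_n)$, and $\cO$ is continuous wherever $D(\cdot|\mu)$ is finite. Lemma \ref{lem:ldp} $(iii)$ turns $D(\cdot|\mu)$ into $I_\mu$ and leaves the other terms unchanged.
\end{proof}

\section{Proofs of the applications and of the examples}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:stat}]
In each part we use Lemma \ref{lem:ldp} $(ii)$ and $(iii)$.

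$(i)$ We have $\xi(\pi)=1-3\Fd(\pi)(|y_1-y_2|)+O(1/n)$, so Theorem \ref{thm:field} $(i)$ applies.

$(ii)$ The density of the pattern is $v(\Fd(\pi))+O(1/n)$. It remains to show that $v$ is continuous at every $Q$ of finite rate. For such $Q$, we have $\gamma:=Q^{[1]}=\cO(\nu)$ for some $\nu\ll\mu$, so $\gamma$ is a diffuse permuton. Also $Q^{[k_a]}\ll\gamma^{\langle k_a\rangle}$ for each $a\le r$. Hence, under $Q^{[k_1]}\otimes\dots\otimes Q^{[k_r]}$, there are almost surely no ties among the abscissas or among the ordinates. The event defining $v$ is therefore a continuity set.

$(iii)$ Theorem \ref{thm:scales} $(ii)$ with $\cF=\cF'=\{1\}$ gives the claim with $j(u)$ replaced by $\inf\{J^1(W):W_2(21)=u\}$. By Proposition \ref{prop:one}, this infimum is the rate function of $\frac1n\des(\alpha_n)$. That rate function is $j$, by \cite{BMS,BBR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gibbs}]
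The function $t_\sigma$ is bounded, and it is continuous at every point of $\cM$ by \cite[Lemma 2.1]{BDMW}. The first claim follows from Lemma \ref{lem:ldp} $(iv)$, because the terms $\cE$ and $J^f$ have minimum $0$ for every value of the permuton. The second follows from the same lemma, Corollary \ref{cor:stat} $(iii)$, and the identity $\sup_u\{\beta u-j(u)\}=\log\frac{e^\beta-1}\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
$(i)$ Let $X$ be uniform on $[0,1]$. Obtain $Y$ by flipping the binary digits of $X$ at the places in $A:=\bigcup_{j\ge0}[4^j,2\cdot4^j)$, and let $\mu$ be the law of $(X,Y)$. Two points form an inversion exactly when their abscissas first differ at a place in $A$.

Let $n=2^m$ and $0<r<m$. Among the pairs of consecutive abscissas, at most $2^{m-r}$ first differ at a place not exceeding $m-r$. The expected number that first differ after place $m+r$ is at most $\binom n22^{-m-r}\le n2^{-r}$. Taking $r=4^{j-1}$, we see that $\frac1n\E\des(\pi_{n,\mu})$ tends to $1$ along $m=\frac32\cdot4^j$, and to $0$ along $m=3\cdot4^j$.

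Suppose that an LDP held. The second subsequence shows that the rate function has infimum $0$ on $[0,\frac14]$. The lower bound then gives $\frac1n\log\P(\des(\pi_{n,\mu})<n/2)\to0$. On the other hand, replacing one point changes the number of descents by at most $2$. By McDiarmid's inequality, this probability is exponentially small along the first subsequence, a contradiction.

\medskip
$(ii)$ Let $(X,Y)$ have fair binary digits $(a_j)$ and $(b_j)$, all independent except that $a_j=b_j$ for even $j$. Its law $\mu=\mu^\top$ is a diffuse permuton. Let $p$ be the largest even integer with $2^p\le\sqrt n$, and put $f:=\lfloor n2^{-p}\rfloor$.

With probability $2^{-n}$, all $n$ points satisfy
\begin{equation}\label{eq:xor}
a_1+b_1\equiv a_p\pmod2 .
\end{equation}
Condition on this event. The points are then i.i.d.\ from a symmetric permuton, under which the first $p-1$ digits of the two coordinates have the same joint law as under $\mu$. In particular $\Em(\pi_{n,\mu})\to\mu$ in probability. Moreover, $b_1$ is a function of $X$. On each half of $[0,1]$ it alternates between $0$ and $1$ on successive dyadic intervals of length $2^{-p}$.

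For fixed $k$, all but $o(n)$ runs of $k$ consecutive points therefore have a constant digit $b_1$. So $\Fd(\pi_{n,\mu})$ approaches, in probability, the compact set of measures $Q$ with $Q^{[1]}=\mu$ under which all the $y_j$ lie in $[0,\frac12]$ or all lie in $[\frac12,1]$. Under $\mu^{\langle k\rangle}$, the corresponding event has probability $2^{1-k}$. Hence $\cE\ge\log2$ on this set.

Similarly, by the law of large numbers, a typical window of $2f$ points is asymptotically equidistributed over one period of $a_p$. Its lowest entries are those with $b_1=0$. Let $\mathcal C$ be the compact set of permutons carried by
\[
\big(A\times[0,\tfrac12]\big)\cup\big(A^c\times[\tfrac12,1]\big)
\]
for some arc $A\subset\R/\mathbb Z$ of length $\frac12$. Then $W^f(\pi_{n,\mu})$ approaches the compact set $\{W:W_2(\mathcal C)=1\}$ in probability. Each element of $\mathcal C$ is carried by a set of area $\frac12$, so $J^f\ge\log2$ on $\{W:W_2(\mathcal C)=1\}$.

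By symmetry, both statements also hold for $\pi_{n,\mu}^{-1}$. Now remove the conditioning. In each of the two theorems, we have found a compact set on which the rate function of part $(ii)$ is at least $2\log2$, while every neighborhood of this set has probability at least $(1-o(1))2^{-n}$. This contradicts the large deviation upper bound.
\end{proof}

\appendix
\section{Large deviation results}\label{app}

Let $Z_n$ and $Z_n'$ take values in a compact metric space. We write $Z_n\approx Z_n'$ if, for all $\delta,L>0$ and all large $n$, their laws have a coupling with $\P(d(Z_n,Z_n')>\delta)\le e^{-Ln}$. The coupling may depend on $\delta$ and $L$. This relation is transitive, because couplings can be glued.

\begin{lemma}\label{lem:ldp}
All state spaces below are compact and metric.
\begin{enumerate}[(i)]
\item The sequence $Z_n$ satisfies an LDP with good rate function $I$ if and only if, for every $z$,
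\begin{equation}\label{eq:local}
\inf_{\delta>0}\limsup_{n\to\infty}\frac{\log\P(d(Z_n,z)<\delta)}n\le-I(z)\le\inf_{\delta>0}\liminf_{n\to\infty}\frac{\log\P(d(Z_n,z)<\delta)}n.
\end{equation}
Consequently, rate functions of independent sequences add. Also, LDPs for all finite-dimensional projections of a countable product imply an LDP on the product, with the supremum of their rate functions.
\item If $Z_n\approx Z_n'$ and $Z_n$ satisfies an LDP, then $Z_n'$ satisfies the same LDP.
\item Suppose that $Z_n$ satisfies an LDP with good rate function $I$. Let $\Phi$ be a Borel map that is continuous at every point where $I$ is finite. Then $\Phi(Z_n)$ satisfies an LDP with good rate function $t\mapsto\inf\{I(z):\Phi(z)=t\}$.
\item If in addition $\Phi$ is real and bounded, then $\frac1n\log\E e^{n\Phi(Z_n)}\to\sup(\Phi-I)$. The law of $Z_n$ tilted by $e^{n\Phi}$ satisfies an LDP with good rate function $I-\Phi+\sup(\Phi-I)$.
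\item Let $Z_n$ take values in $\cP(E)$. Suppose that $\Lambda(g):=\lim\frac1n\log\E e^{nZ_n(g)}$ exists for every continuous $g$, and that $\Lambda$ is Gateaux differentiable. Then $Z_n$ satisfies an LDP with good rate function $\rho\mapsto\sup_g\{\rho(g)-\Lambda(g)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is \cite[Theorems 4.1.11, 4.1.18 and 4.6.1]{DZ}. Part $(ii)$ follows from $(i)$, since $\P(d(Z_n,z)<\delta)\le\P(d(Z'_n,z)<2\delta)+e^{-Ln}$ and symmetrically. Parts $(iii)$ and $(iv)$ are the contraction principle and Varadhan's lemma, in the form given in \cite[Lemma A.1]{BDMW}. Part $(v)$ is \cite[Corollary 4.6.14]{DZ}, applied in the space of finite signed measures with the weak topology.
\end{proof}

\end{document}
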